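\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheoremstyle{mainresults}{10pt}{10pt}{\itshape}{}{\bfseries}{.}{\newline}
  {\thmname{#1}\thmnote{ --- #3}}
\theoremstyle{mainresults}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\title{\bfseries A conjugate-function proof of the periodic parity law\\
for elliptic relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

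\begin{document}
\maketitle

\begin{abstract}
Hu and Wu recently proved a parity law for the system
$w''+2Jw'=(1+e\cos t)^{-1}Rw$ with nonsingular symmetric $R$: for every
$0\le e<1$, the number of real Floquet multipliers greater than one has the
parity of the Morse index of $R$. They also proved that the essential
multiplier $+1$ is semisimple for every nondegenerate planar Newtonian central
configuration. We give a short proof of both statements, using only Parseval's
identity and continuous dependence for linear differential equations. After an
explicit unipotent block is removed, pairing the equation with a conjugate
function shows that $+1$ carries no Jordan chain and that no real multiplier
can bifurcate from it. The parity is therefore independent of $e$ and can be
read off from the circular orbit.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A planar central configuration generates, for each eccentricity $e\in[0,1)$, a
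periodic motion in which the bodies follow similar Kepler ellipses. At $e=0$
the variational equation is autonomous, and a sign change of its characteristic
polynomial shows that a nondegenerate configuration of odd Morse index is
unstable. As $e$ grows, Floquet multipliers may pass through $+1$, and a pair
leaving $+1$ along the real axis would upset this count. Hu and Wu \cite{HW}
proved that the parity of the count never changes. We recover their theorem by
showing directly that no pair leaves $+1$ in this way.

\subsection{The parity law and a gap in the real spectrum}

Let $V$ be a finite-dimensional Euclidean space, and let $J,R$ be endomorphisms
with $J^T=-J$, $J^2=-I$ and $R^T=R$. In particular $\dim V$ is even. Put
$q(t)=1+e\cos t$, and write $M=M(e,R)$ for the map
$(w,w')(0)\mapsto(w,w')(2\pi)$ defined by
\begin{equation}\label{eq:main}
 w''+2Jw'=q^{-1}Rw .
\end{equation}
The eigenvalues of $M$ are the \emph{multipliers}.

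In the $N$-body problem, let $U=\sum_{i<j}m_im_j/|x_i-x_j|$ with all $m_i>0$.
Gradients, Hessians and orthogonality refer to the mass inner product, and $J$
turns each position through a right angle. Let $a$ be a collision-free planar
central configuration, so that $\nabla U(a)=-\lambda_ca$ with $\lambda_c>0$,
and let $K$ be the Hessian of $U$ at $a$. The \emph{shape space} $V$ is the
orthogonal complement of the translations, $a$ and $Ja$. The \emph{shape
stiffness} is $R=(I+\lambda_c^{-1}K)|_V$. With these data, and with $t$ the
true anomaly, \eqref{eq:main} is the essential part of the variational equation
in the Meyer--Schmidt decomposition \cite{MS}.

The following is the main theorem of \cite{HW}, stated there as Theorem~A.

\begin{thmA}[Parity law and semisimplicity (Hu--Wu)]
Suppose that $R$ is nonsingular and $0\le e<1$.
\begin{enumerate}
\item Write $\det(zI-M)=(z-1)^{a_1}p_*(z)$ with $p_*(1)\ne0$, and let $N_>$ be
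the total algebraic multiplicity of the multipliers in $(1,\infty)$. Then
\[
 \sgn p_*(1)=\sgn\det R=(-1)^{N_>}.
\]
\item If $R$ is the shape stiffness of a collision-free planar central
configuration of positive masses, then $\ker(M-I)^2=\ker(M-I)$. If in addition
the Morse index of $R$ is odd, then $M$ has a real multiplier greater than one,
whether or not $+1$ is a multiplier.
\end{enumerate}
\end{thmA}

Our proof passes through a second statement, which does not appear in
\cite{HW}. Set
\[
 E(R)=\{v\in V: Rv=v,\ RJv=Jv\},
\]
and call $R$ \emph{admissible} if it is nonsingular and $E(R)=0$. We shall see
that every nonsingular shape stiffness is admissible.

\begin{thmB}[No real bifurcation from $+1$]
Let $\mathcal K$ be a compact set of pairs $(e,R)$ with $0\le e<1$ and $R$
admissible. There is $\delta>0$ such that, for all $(e,R)\in\mathcal K$, the
map $M(e,R)$ has no real multiplier $\lambda$ with $0<|\lambda-1|<\delta$.
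\end{thmB}

For $e=0$, instability at odd index is due to Hu and Sun \cite{HS}; see also
\cite{APW,DZ}. The sign count we use at $e=0$ is the classical Thomson--Tait
argument for gyroscopic systems. For $e>0$ and $\dim V=2$, Mart\'inez, Sam\`a
and Sim\'o \cite{MSS} and Zhou and Long \cite{ZL} paired periodic solutions by
means of Fourier recurrences, in the manner of the coexistence theory for
Ince's equation \cite[Chapter~7]{MW}. A real pair of multipliers for all
eccentricities was obtained in \cite{ZL} for the Euler solutions and by Chu
\cite{Chu} for a restricted problem.

The proof of Theorem~A in \cite{HW} makes a M\"obius change of angle, reduces
the twisted operator to a finite Schur complement, and establishes a Hill trace
formula. It then factors $\det(I-M)$ as an infinite product along the shift
$R+xI$ and handles resonances with a crossing form. We need none of these
steps, and we use neither index theory nor the symplectic structure.

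Several ideas do come from \cite{HW}. Lemma~\ref{lem:orth} expresses their
splitting \cite[(3.1)]{HW} into constant, positive and negative modes without
the change of angle. Lemma~\ref{lem:sign} is a real counterpart of the definite
Fourier sum in \cite[Proposition~3.2]{HW}. The space $E(R)$, the solutions on
it, and the proof that it vanishes for central configurations are also theirs.
The new step is to apply the orthogonality to the periodic factor of a
\emph{nonperiodic} Floquet solution, with the growth measured in physical time.
This gives Theorem~B in a few lines, and the parity law follows by continuity
in $e$. Everything needed is proved below. The separate results of \cite{HW} on
two-position blocks and regular polygons are not treated here.

\subsection{Organization of the paper}

Section~\ref{sec:conj} proves two Fourier lemmas. Section~\ref{sec:parity} uses
them to exclude Jordan chains at $+1$ and real multipliers near $+1$, and then
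deduces Theorem~A.

\section{The variational operator and the conjugate function}\label{sec:conj}

Throughout, ``periodic'' means smooth and $2\pi$-periodic. For periodic $f,g$
with values in $V\otimes\mathbb C$, we write $\hat f_k$ for the Fourier
coefficients and use the \emph{bilinear} pairing
\[
 \langle f,g\rangle=\frac1{2\pi}\int_0^{2\pi}f^Tg\dd t
 =\sum_{k\in\mathbb Z}\hat f_k^{\,T}\hat g_{-k}.
\]

\subsection{Two forms of the operator}

Substitute $w=qf$ and put $\cD=\partial_t+J$. Then \eqref{eq:main} becomes
$Lf=0$, where
\begin{align}
 Lf&=q\bigl[(\partial_t^2+2J\partial_t)(qf)-Rf\bigr]\label{eq:L1}\\
   &=\cD(q^2\cD f)-q(R-I)f .\label{eq:L2}
\end{align}
The two forms agree because $\partial_t^2+2J\partial_t=\cD^2+I$ and $q''+q=1$.
At $t=0$ and $t=2\pi$ we have $(w,w')=(1+e)(f,f')$, so $M$ is also the period
map of $Lf=0$. Since $\cD$ is skew on periodic functions, \eqref{eq:L2} shows
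that $L$ is symmetric on them.

Up to a constant factor, physical time along the Kepler ellipse is
\[
 \sigma(t)=\int_0^tq(s)^{-2}\dd s,\qquad
 \sigma(t+2\pi)=\sigma(t)+T,\quad T=\sigma(2\pi)>0 .
\]
Because $q^2\sigma'=1$, formula \eqref{eq:L2} gives, for every constant $\tau$,
\begin{align}
 L(\sigma f)&=\sigma Lf+2\cD f,\label{eq:jordan}\\
 L(\ee^{\tau\sigma}f)&=\ee^{\tau\sigma}\bigl(Lf+2\tau\cD f+\tau^2q^{-2}f\bigr).
 \label{eq:twist}
\end{align}

\subsection{An orthogonality relation and a sign}

Every real periodic $f$ has a unique decomposition
\[
 f=\frac cq+g,\qquad c\in V,\quad \hat g_0=0,
\]
in which $c$ is the mean of $f$ divided by the mean of $1/q$. Define $\cH f$ to
be the conjugate function of $g$:
\[
 \cH f=\tilde g=-\ii\sum_{k\ne0}\sgn(k)\,\hat g_k\,\ee^{\ii kt}.
\]
This is a real periodic function of mean zero, and it is linear in $f$.
Conjugation does not increase the $L^2$ norm, so $\cH f\in L^2$ depends
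continuously on $(e,f)\in[0,1)\times L^2$.

\begin{lemma}[Orthogonality]\label{lem:orth}
For all real periodic functions $f$ and $u$,
\[
 \langle Lf,\cH f\rangle=0,\qquad
 \langle Lf,\cH u\rangle=-\langle Lu,\cH f\rangle .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L1}, $L(c/q)=-Rc$ is constant and hence orthogonal to $\tilde g$.
It remains to show that $\langle Lg,\tilde g\rangle=0$.

The function $G=g+\ii\tilde g$ contains only frequencies $k\ge1$. Hence $qG$
contains only frequencies $k\ge0$, and its derivatives only frequencies
$k\ge1$. Therefore
\[
 \langle LG,G\rangle
 =\bigl\langle(\partial_t^2+2J\partial_t)(qG)-RG,\ qG\bigr\rangle=0,
\]
since the first entry has frequencies $k\ge1$ and the second has frequencies
$k\ge0$. As $L$ is real and symmetric, the imaginary part of the left side is
$2\langle Lg,\tilde g\rangle$. This proves the first identity. The second is
its polarization.
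\end{proof}

\begin{lemma}[Sign on periodic solutions]\label{lem:sign}
If $R$ is admissible and $f\ne0$ is a real periodic solution of $Lf=0$, then
$\langle\cD f,\cH f\rangle<0$.
\end{lemma}

\begin{proof}
Taking the mean of the bracket in \eqref{eq:L1} gives $R\hat f_0=0$. Thus
$\hat f_0=0$ and $\cH f=\tilde f$. By Parseval's identity,
\[
 \langle\cD f,\cH f\rangle
 =\sum_{k\ne0}\ii\sgn(k)\,\hat f_k^{\,*}(\ii kI+J)\hat f_k
 =-2\sum_{k\ge1}\hat f_k^{\,*}(kI-\ii J)\hat f_k .
\]
The matrix $\ii J$ is a Hermitian involution, so $kI-\ii J\ge0$ for $k\ge1$,
and the right side is nonpositive.

If it vanishes, then $(\ii kI+J)\hat f_k=0$ for all $k\ge1$. Since $f$ is real
with mean zero, this says that $\cD f=0$. Hence $f=(\cos t)v-(\sin t)Jv$ for
some $v\in V$, and \eqref{eq:L2} reduces to $(R-I)f=0$. Evaluating at $t=0$ and
$t=\pi/2$ gives $v\in E(R)=0$, contrary to $f\ne0$.
\end{proof}

\section{The multiplier \texorpdfstring{$+1$}{+1} and the parity law}\label{sec:parity}

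\subsection{Jordan chains and nearby real multipliers}

\begin{proposition}[Semisimplicity at $+1$]\label{prop:semisimple}
If $R$ is admissible and $0\le e<1$, then $\ker(M-I)^2=\ker(M-I)$.
\end{proposition}

\begin{proof}
Let $y$ be a real solution of $Ly=0$ with initial state in $\ker(M-I)^2$. Then
$f(t)=T^{-1}\bigl(y(t+2\pi)-y(t)\bigr)$ is a periodic solution, and
$u=y-\sigma f$ is a periodic function. By \eqref{eq:jordan}, $Lu=-2\cD f$.
Lemma~\ref{lem:orth} now gives
\[
 2\langle\cD f,\cH f\rangle=-\langle Lu,\cH f\rangle=\langle Lf,\cH u\rangle=0 .
\]
By Lemma~\ref{lem:sign}, $f=0$. Thus $y$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose the statement fails. Then there are $(e_n,R_n)\in\mathcal K$ and
positive multipliers $\lambda_n\ne1$ of $M(e_n,R_n)$ with $\lambda_n\to1$. A
subscript $n$ will mark the objects formed with $(e_n,R_n)$. Choose real
solutions of $L_nf_n=0$ with $f_n(t+2\pi)=\lambda_nf_n(t)$ and with initial
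states of norm one. After passing to a subsequence, the initial states converge
and $(e_n,R_n)\to(e,R)\in\mathcal K$. By continuous dependence, $f_n$ converges
in $C^1[0,2\pi]$ to a nonzero periodic solution $f$ of $Lf=0$.

Put $\tau_n=T_n^{-1}\log\lambda_n$, so that $\tau_n\ne0$ and $\tau_n\to0$. The
functions $u_n=\ee^{-\tau_n\sigma_n}f_n$ are periodic and also converge to $f$
in $C^1[0,2\pi]$. By \eqref{eq:twist},
\[
 L_nu_n+2\tau_n\cD u_n+\tau_n^2q_n^{-2}u_n=0 .
\]
Pair this equation with $\cH_nu_n$. The first term drops out by
Lemma~\ref{lem:orth}, and division by $\tau_n$ leaves
\[
 2\langle\cD u_n,\cH_nu_n\rangle+\tau_n\langle q_n^{-2}u_n,\cH_nu_n\rangle=0 .
\]
In the limit we obtain $\langle\cD f,\cH f\rangle=0$, which contradicts
Lemma~\ref{lem:sign}.
\end{proof}

\subsection{Continuation to the circular orbit}

\begin{proof}[Proof of Theorem~A\textup{(1)}]
The polynomial $p_*$ is real and monic, and its roots in $(1,\infty)$ are the
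multipliers there. Hence $\sgn p_*(1)=(-1)^{N_>}$, and it remains to compare
this sign with $\det R$.

We first reduce to admissible $R$. The space $E=E(R)$ is invariant under $J$
and $R$, and therefore so is $E^\perp$. The equation splits accordingly. On $E$
we have $R=I$, and by \eqref{eq:L2} the solutions are
$\ee^{-Jt}(v_0+\sigma v_1)$ with $v_0,v_1\in E$. One period sends $(v_0,v_1)$
to $(v_0+Tv_1,v_1)$, so this block has no multiplier other than $+1$.
Restricting to $E^\perp$ thus changes neither $p_*$ nor $\det R$, and the
restricted $R$ is admissible. (If $E^\perp=0$, then $p_*=1=\det R$.)

Now apply Theorem~B to $\mathcal K=[0,e]\times\{R\}$. The continuous function
\[
 \chi(\lambda,\varepsilon)=\det\bigl(\lambda I-M(\varepsilon,R)\bigr)
\]
has no zero on $(1,1+\delta)\times[0,e]$, so it has a constant sign there.
Taking $\varepsilon=e$ and $\lambda$ close to $1$ identifies this sign as
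$\sgn p_*(1)$.

At $\varepsilon=0$ the equation is autonomous, and $M(0,R)=\exp(2\pi A)$ with
\[
 A=\begin{pmatrix}0&I\\R&-2J\end{pmatrix},\qquad
 \det(sI-A)=\det(s^2I+2sJ-R).
\]
Let $\mu_j$ be the eigenvalues of $A$, and take $\lambda=\ee^{2\pi s}$ with
$s>0$ small. Compare the nonzero products
\[
 \chi(\lambda,0)=\prod_j\bigl(\ee^{2\pi s}-\ee^{2\pi\mu_j}\bigr)
 \qquad\text{and}\qquad
 \det(sI-A)=\prod_j(s-\mu_j).
\]
A pair of nonreal conjugate eigenvalues contributes a positive factor to each.
A real eigenvalue contributes factors of the same sign. Hence the two products
have the same sign. As $s\downarrow0$ the second tends to $\det(-R)$, which
equals $\det R\ne0$ because $\dim V$ is even. Therefore
$\sgn p_*(1)=\sgn\det R$.
\end{proof}

\subsection{Newtonian central configurations}

\begin{proof}[Proof of Theorem~A\textup{(2)}]
The symmetries and the homogeneity of $U$ show that $K$ annihilates
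translations, that $Ka=2\lambda_ca$, and that $KJa=-\lambda_cJa$. Since $K$ is
symmetric and $J$ is skew, both preserve the shape space $V$, so the setting of
\eqref{eq:main} applies. Write $r_{ij}=|a_i-a_j|$, $n_{ij}=(a_i-a_j)/r_{ij}$
and $v_{ij}=v_i-v_j$. In the mass inner product,
\[
 (Kv,v)_m=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}
 \bigl(3(n_{ij}\cdot v_{ij})^2-|v_{ij}|^2\bigr).
\]
In the plane, $(n_{ij}\cdot v_{ij})^2+(n_{ij}\cdot Jv_{ij})^2=|v_{ij}|^2$. If
$v\in E(R)$, then $Kv=KJv=0$, and so
\[
 0=(Kv,v)_m+(KJv,Jv)_m=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\,|v_{ij}|^2 .
\]
Thus $v$ is a translation, and $v\in V$ forces $v=0$. Hence $R$ is admissible,
and Proposition~\ref{prop:semisimple} gives semisimplicity at $+1$. If the
Morse index of $R$ is odd, then $\det R<0$. By part~(1), $N_>$ is odd and
therefore positive.
\end{proof}

\begin{remark}[Both admissibility conditions are needed in Theorem~B]
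Take $e=0$, $\dim V=2$ and $\varepsilon\downarrow0$. For $R=(1+\varepsilon)I$,
the real multiplier $\ee^{2\pi\sqrt\varepsilon}$ tends to $1$; the limiting $R$
is nonsingular but has $E(R)=V$. For $R=\operatorname{diag}(-\varepsilon,3)$,
the polynomial $\det(sI-A)=s^4+(1+\varepsilon)s^2-3\varepsilon$ has a positive
root tending to $0$; the limiting $R$ has $E(R)=0$ but is singular.
\end{remark}

\begin{thebibliography}{9}\small

\bibitem{APW} L.~Asselle, A.~Portaluri and L.~Wu,
\emph{Spectral stability, spectral flow and circular relative equilibria for
the Newtonian $n$-body problem}, arXiv:2105.15009.

\bibitem{Chu} C.~Chu,
\emph{On the linear stability of elliptic relative equilibrium in planar
restricted $(n+1)$-body problem}, arXiv:2611.29743.

\bibitem{DZ} Y.~Deng and S.~Zhu,
\emph{Odd index of the amended potential implies linear instability},
arXiv:2106.06246.

\bibitem{HS} X.~Hu and S.~Sun,
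\emph{Stability of relative equilibria and Morse index of central
configurations}, C.~R. Math. Acad. Sci. Paris \textbf{347} (2009), 1309--1312.

\bibitem{HW} X.~Hu and L.~Wu,
\emph{Floquet multiplicities and Krein signatures of elliptic relative
equilibria}, arXiv:2611.40162.

\bibitem{MW} W.~Magnus and S.~Winkler,
\emph{Hill's Equation}, Interscience, New York, 1966.

\bibitem{MSS} R.~Mart\'inez, A.~Sam\`a and C.~Sim\'o,
\emph{Stability diagram for 4D linear periodic systems with applications to
homographic solutions}, J.~Differential Equations \textbf{226} (2006),
619--651; \emph{Analysis of the stability of a family of singular-limit linear
periodic systems in $\mathbb R^4$. Applications}, ibid., 652--686.

\bibitem{MS} K.~R. Meyer and D.~S. Schmidt,
\emph{Elliptic relative equilibria in the $N$-body problem},
J.~Differential Equations \textbf{214} (2005), 256--298.

\bibitem{ZL} Q.~Zhou and Y.~Long,
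\emph{Maslov-type indices and linear stability of elliptic Euler solutions of
the three-body problem}, Arch. Ration. Mech. Anal. \textbf{226} (2017),
1249--1301; arXiv:1510.06822.

\end{thebibliography}
\end{document}
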